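\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{R}(\sigma)}
\newcommand{\CSp}{\mathcal{R}_{\star}(\sigma)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ML}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
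\newcommand{\vphi}{\varphi}
\newcommand{\EF}{Ehrenfeucht--Fra\"{\i}ss\'{e}}

\begin{document}

\title{Comonadic Semantics without Counting:\\ Back-and-Forth Equivalence is CoKleisli Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the game comonads of Abramsky and Shah, isomorphism in the coKleisli category captures logics with counting. The logics without counting have needed a different treatment, using data beyond the comonad. We show that they too are captured by coKleisli isomorphism. For bounded quantifier rank, for finitely many variables and for bounded modal depth, we construct comonads whose coKleisli morphisms capture the existential positive fragment, and whose coKleisli isomorphisms capture the full logic, or its extension by counting up to any chosen threshold. This holds for all structures with at least two and at most $2^{\lambda}$ elements, where $\lambda$ is an infinite cardinal bounding the supports of the comonad. For the first two logics the bound $2^{\lambda}$ is optimal, and without counting, finite supports do not suffice even for finite structures. More generally, on any set of structures with at least two elements each, an equivalence is coKleisli isomorphism for some comonad if and only if it is given by a back-and-forth game whose positions are homomorphisms. Two rounds and a test always suffice.
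\end{abstract}

\section{Introduction}

Game comonads \cite{ADW,AS18} turn model comparison games into constructions on the category of relational structures. One can then try to describe a logical equivalence by a notion which makes sense for every comonad. Two such notions are at hand: the existence of coKleisli morphisms in both directions, and coKleisli isomorphism. In this paper we determine the reach of the second. It turns out to include ordinary first-order equivalence.

\subsection*{The setting}

Let $\LL$ be one of three fragments of infinitary logic: $\LL_k$, of quantifier rank at most $k$; $\LL^k$, with $k$ variables; or $\ML_k$, modal logic of depth at most $k$. The main theorem of Abramsky and Shah \cite[Theorem 2]{AS18} provides a comonad for $\LL$ such that, on finite structures:
\begin{enumerate}
\item coKleisli morphisms in both directions capture the existential positive fragment $\exists\LL$;
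\item a back-and-forth relation captures $\LL$ itself;
\item coKleisli isomorphism captures $\LL$ with counting quantifiers.
\end{enumerate}
The second clause concerns the most familiar logic, but is the least canonical. Its relation is defined from a forest order and a set of winning positions, which are supplied along with the comonad.

\subsection*{Isomorphism and counting}

Later work recast clause (2) in terms of spans of open pathwise embeddings \cite{AS21}, and axiomatized it in arboreal categories \cite{AR23}; see \cite{ALR} for existential and positive variants, and \cite{AR24} for a survey. These descriptions use a notion of path and a class of embeddings.

Isomorphism, meanwhile, has remained tied to counting. For comonads of finite rank it is governed by homomorphism counts \cite{DJR,Reg}. Conversely, homomorphism counts from a class closed under sums and summands are captured by a comonad \cite{AJP}. The expressive limits of such counts are studied in \cite{AKW}, and are used in \cite{LPS} to rule out a comonad of finite rank for linear-algebraic logic. We shall see that the tie to counting comes from the finiteness assumption, and disappears when countable supports are allowed.

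\subsection*{Main Results}

For a comonad $\CM$, write $\As \to_{\CM} \Bs$ if there is a coKleisli morphism $\CM\As \to \Bs$, and $\As \cong_{\CM} \Bs$ if $\As$ and $\Bs$ are isomorphic in the coKleisli category $\Kl(\CM)$. The structures being compared are always non-empty. Call $\CM$ \emph{$\lambda$-supported} if every element of every $\CM\As$ lies in the image of $\CM\Bs \to \CM\As$ for some substructure $\Bs \subseteq \As$ with at most $\lambda$ elements. \emph{Finitely supported} is defined in the same way. Comonads which preserve directed colimits, including those of finite rank, are finitely supported.

For $1 \leq r \leq \omega$, let $\LL[r]$ be the extension of $\LL$ by the quantifiers $\exists_{\geq m}$, or in the modal case the graded modalities $\Diamond_\alpha^m$, for all finite $m \leq r$. Thus $\LL[1]$ is $\LL$, and $\LL[\omega]$ is the counting logic of clause (3). We write $\As \Rrightarrow^{\exists\LL} \Bs$ if every sentence of $\exists\LL$ true in $\As$ is true in $\Bs$.

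\begin{theorem}
\label{thm:main}
Let $\LL$ be $\LL_k$, $\LL^k$ or $\ML_k$, let $1 \leq r \leq \omega$, and let $\lambda$ be an infinite cardinal. There is a $\lambda$-supported comonad $\CM$ such that, for all structures $\As$ and $\Bs$:
\begin{enumerate}
\item $\As \to_{\CM} \Bs \IFF \As \Rrightarrow^{\exists\LL} \Bs$.
\item $\As \cong_{\CM} \Bs \IFF \As \equiv^{\LL[r]} \Bs$ and $|A|^{\lambda} = |B|^{\lambda}$.
\end{enumerate}
\end{theorem}

The condition on cardinals holds whenever $2 \leq |A|, |B| \leq 2^{\lambda}$. For $k \geq 2$, the logics $\LL_k$ and $\LL^k$ can say that there is just one element, so the lower bound can be dropped. Taking $\lambda = \aleph_0$ and $r = 1$, we get
\[ \As \equiv^{\LL} \Bs \IFF \As \cong_{\CM} \Bs \]
for these logics, on all structures of size at most the continuum. So clause (2) takes the form of clause (3), while clause (1) is retained. Taking $r = \omega$ extends clause (3) to infinite structures, and the other values of $r$ give all the thresholds in between.

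The proof applies to any \emph{game scheme}. This is a tree of structures and homomorphisms, which specifies a simulation game and a back-and-forth game (Section~\ref{sec:games}). It also has a converse, which gives our second result.

\begin{theorem}
\label{thm:class}
Let $\Sc$ be a set of structures. Let $\preceq$ be a preorder on $\Sc$, and $\approx$ an equivalence on $\Sc$ under which no one-element structure is equivalent to a larger one. The following are equivalent:
\begin{enumerate}
\item For some comonad $\CM$, the relations $\to_{\CM}$ and $\cong_{\CM}$ restrict on $\Sc$ to $\preceq$ and $\approx$.
\item For some game scheme, $\preceq$ is given by its simulation game, and $\approx$ by its back-and-forth game.
\item Statement (2) holds for a game scheme of depth at most three.
\end{enumerate}
\end{theorem}

One would like Theorem~\ref{thm:main} to hold with no condition on size, and with finite supports. Our third result shows that neither is possible. We say that $\CM$ \emph{captures} a logic on a class of structures if $\cong_{\CM}$ agrees there with equivalence in that logic.

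\begin{theorem}
\label{thm:sharp}
Let $\LL$ be $\LL_k$ or $\LL^k$ with $k \geq 2$, and let $1 \leq r \leq \omega$.
\begin{enumerate}
\item For infinite cardinals $\lambda$ and $\kappa$, some $\lambda$-supported comonad captures $\LL[r]$ on the structures of size at most $\kappa$ if and only if $\kappa \leq 2^{\lambda}$.
\item No comonad captures $\LL[r]$ on all structures.
\item If $r$ is finite, no finitely supported comonad captures $\LL[r]$ on the finite structures.
\end{enumerate}
The exception for one-element structures is needed as well. If the vocabulary has a binary symbol, then no comonad captures $\LL_1$, $\LL^1$, or any $\ML_k$ on all finite structures.
\end{theorem}

Finally, the characterizations of tree-depth and tree-width by coalgebras survive for the new comonads, once isolated points are added (Theorem~\ref{thm:coalg}).

Several ingredients are known. Trees of morphisms are used as formulas in Freyd's diagrammatic language \cite{FS}, and in the nested conditions of graph rewriting \cite{Ren,HP}. Our comonads are density comonads \cite{AT}, which were brought into this subject in \cite{AJP}. Bisimilar transition systems become isomorphic when they are unravelled and every successor is copied sufficiently often, as in the $\omega$-expansions of \cite{JW}. The new step is to make a comonad on relational structures perform this copying. We do so by letting each move carry $\lambda$ further elements of the structure, which the rules of the game ignore.

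\section{Game Comonads}
\label{sec:games}

Fix a relational vocabulary $\sigma$, with symbols of finite positive arity. As in \cite{AS18}, $\CS$ is the category of $\sigma$-structures and homomorphisms, and $\CSp$ is its pointed version. The latter is used for modal logic, where arities are at most $2$. We write $\RR$ for either category. It is cocomplete. Its initial object $0$ is the empty structure, or a single point with empty relations.

For a set $J$, the structure $\Xs + J$ is $\Xs$ with the elements of $J$ added as isolated points, occurring in no tuple. Thus
\[ \Hom(\Xs + J, \As) \; \cong \; \Hom(\Xs, \As) \times A^J . \]
The coextension of $f : \CM\As \to \Bs$ is $f^* : \CM\As \to \CM\Bs$, and coKleisli composition is $g \bullet f = g \circ f^*$.

\subsection{Game schemes}

A \emph{tree} is a partially ordered set with a least element $\bot$, in which the predecessors of each node form a finite chain. The depth $d(t)$ of a node is the number of its strict predecessors, and $t \prec t'$ means that $t'$ is a child of $t$.

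A \emph{game scheme} $\Sigma$ consists of a tree $T$, a structure $\Xs_t$ for each node, with $\Xs_{\bot} = 0$, and a homomorphism $\xi_{t,t'} : \Xs_t \to \Xs_{t'}$ for each $t \prec t'$. In other words, it is a functor $T \to \RR$ sending the root to $0$. Its depth is the supremum of the depths of its nodes.

A \emph{position} in $\As$ at the node $t$ is a homomorphism $u : \Xs_t \to \As$. For $t \prec t'$, a \emph{$t'$-successor} of $u$ is a position $u'$ at $t'$ with $u' \circ \xi_{t,t'} = u$. The positions in $\As$ form a tree, whose root is the unique position at $\bot$.

A \emph{simulation} from $\As$ to $\Bs$ is a set $Z$ of pairs $(u,v)$, with $u$ a position in $\As$ and $v$ a position in $\Bs$ at the same node, which satisfies the following condition: if $(u,v) \in Z$, then for each $t'$-successor $u'$ of $u$ there is a $t'$-successor $v'$ of $v$ with $(u',v') \in Z$. It is a \emph{bisimulation} if its converse is also a simulation. We write $\As \preceq_{\Sigma} \Bs$ if some simulation relates the roots, and $\As \sim_{\Sigma} \Bs$ if some bisimulation does. Bisimilarity of positions is an equivalence relation.

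These relations say that Duplicator wins the simulation game and the back-and-forth game of $\Sigma$. In each round Spoiler extends a position, and Duplicator must make a matching extension on the other side. She loses only if she cannot move. No separate winning condition is needed, since an atomic formula can be tested by a move, as we shall see in Section~\ref{sec:logic}.

\subsection{The comonad of a scheme}

The positions in $\As$ form a presheaf $N\As$ on $T$, with $N\As(t) = \Hom(\Xs_t, \As)$. As $\RR$ is cocomplete, $N$ has a left adjoint $L$. It sends a presheaf $P$ to the colimit of the structures $\Xs_t$, indexed by the elements $(t,p)$ of $P$. We define
\[ \CM_{\Sigma} \; := \; L N . \]
Concretely, $\CM_{\Sigma}\As$ is formed by taking a copy of $\Xs_t$ for each position $u$ at $t$, and gluing it to the copies for the successors of $u$ along the maps $\xi_{t,t'}$. Its relations are the images of the relations of the copies. The counit acts as $u$ on the copy for $u$.

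\begin{proposition}
\label{prop:kl}
For every game scheme $\Sigma$, with $\CM = \CM_{\Sigma}$:
\begin{enumerate}
\item $\As \to_{\CM} \Bs$ iff $\As \preceq_{\Sigma} \Bs$.
\item $\As \cong_{\CM} \Bs$ iff $N\As \cong N\Bs$.
\item If every $\Xs_t$ has at most $\lambda$ elements, then $\CM$ is $\lambda$-supported.
\end{enumerate}
\end{proposition}
\begin{proof}
The adjunction gives bijections between homomorphisms $LN\As \to \Bs$ and natural transformations $N\As \to N\Bs$, and these preserve identities and composition. This proves (2).

A natural transformation is a map on positions which preserves nodes and the successor relation, so its graph is a simulation. Conversely, from a simulation relating the roots we obtain such a map by choosing responses, by induction on depth. This proves (1).

For (3), the copy of $\Xs_t$ for the position $u$ comes from the substructure induced on the image of $u$.
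\end{proof}

\subsection{The padded comonad}

Isomorphism of the trees $N\As$ and $N\Bs$ is sensitive to the number of successors of each kind. We now remove this sensitivity.

Let $\lambda$ be an infinite cardinal. First give the root of $\Sigma$ a new child $*$, with $\Xs_* = 0$. Every structure has exactly one position at $*$, so this changes neither $\preceq_{\Sigma}$ nor $\sim_{\Sigma}$. The \emph{padded scheme} $\Sigma^{\lambda}$ has this enlarged tree, and the structures
\[ \Xs^{\lambda}_t \; := \; \Xs_t + \big( \lambda \times \{1, \ldots, d(t)\} \big) . \]
Its connecting maps are $\xi_{t,t'}$ on the first summand, and the inclusion on the second.

\begin{theorem}
\label{thm:pad}
Let $\Sigma$ be a game scheme in which every $\Xs_t$ has at most $\lambda$ elements, and let $\CM = \CM_{\Sigma^{\lambda}}$. Then $\CM$ is $\lambda$-supported, and for all $\As$ and $\Bs$:
\begin{enumerate}
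\item $\As \to_{\CM} \Bs \IFF \As \preceq_{\Sigma} \Bs$.
\item $\As \cong_{\CM} \Bs \IFF \As \sim_{\Sigma} \Bs$ and $|A|^{\lambda} = |B|^{\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound on supports is Proposition~\ref{prop:kl}(3).

A padded position at $t$ is a pair $(u,w)$, where $u$ is a position of $\Sigma$ at $t$, and $w$ is a list of $d(t)$ elements of $A^{\lambda}$. Its $t'$-successors are the pairs $(u', wz)$, where $u'$ is a $t'$-successor of $u$, and $z \in A^{\lambda}$ is arbitrary. Since $A$ is non-empty, the projection $(u,w) \mapsto u$ is a bisimulation between the padded and unpadded trees of positions. Hence $\Sigma$ and $\Sigma^{\lambda}$ have the same relations $\preceq$ and $\sim$.

By Proposition~\ref{prop:kl}, this proves (1), and shows that $\As \cong_{\CM} \Bs$ implies $\As \sim_{\Sigma} \Bs$. An isomorphism also matches the padded positions at $*$, which gives $|A|^{\lambda} = |B|^{\lambda}$.

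Conversely, suppose that $\As \sim_{\Sigma} \Bs$, and let $\mu = |A|^{\lambda} = |B|^{\lambda}$. Note that $\mu$ is either $1$ or infinite. We construct an isomorphism of the padded trees by induction on depth, matching $(u,w)$ with $(v,w')$ only when $u$ and $v$ are bisimilar. We begin by matching the roots.

Suppose that $(u,w)$ and $(v,w')$ have been matched at $t$. Fix a child $t'$ of $t$, and a bisimilarity class $c$ of the unpadded positions at $t'$ in the two structures. Let $n_u$ and $n_v$ be the numbers of $t'$-successors of $u$ and of $v$ which lie in $c$. Since $\Xs_{t'}$ has at most $\lambda$ elements, $n_u, n_v \leq \mu$. Since $u$ and $v$ are bisimilar, $n_u = 0$ iff $n_v = 0$.

The numbers of $t'$-successors of $(u,w)$ and $(v,w')$ which project into $c$ are $n_u \cdot \mu$ and $n_v \cdot \mu$. These are both $0$ or both $\mu$, so we may choose a bijection between the two sets of successors. Doing this for every matched pair, every $t'$ and every $c$ extends the isomorphism to the next level. By Proposition~\ref{prop:kl}(2), $\As \cong_{\CM} \Bs$.
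\end{proof}

\section{Logical Equivalences}
\label{sec:logic}

We now give schemes for the three logics, and then show that every comonad can be described by a scheme. Formulas may contain infinite conjunctions and disjunctions, but only finitely many variables. Equality is available in $\LL_k$ and $\LL^k$. Modal formulas are evaluated at the distinguished point.

\subsection{The three schemes}

Fix $k$ and $r$. Each scheme $\Sigma(\LL,r)$ has \emph{main nodes}, \emph{choice nodes} and \emph{tests}. A main node $t$ comes with a set $V_t$ of variables and a map $\nu_t : V_t \to X_t$. So a position $u$ at $t$ determines an assignment $u \circ \nu_t$. The root is a main node.

\medskip\noindent
\textbf{The pebbling scheme.} For $\LL = \LL^k$, we set $V_{\bot} = \varnothing$. A main node $t$ has the following children.
\begin{itemize}
\item For each atomic formula $\theta$ in the variables $V_t$, a test. This is a leaf, whose structure is obtained from $\Xs_t$ by imposing $\theta$ on the elements named by $\nu_t$: we add a tuple to a relation, or identify two elements. The connecting map is the canonical one. A position has a successor at this leaf iff its assignment satisfies $\theta$.
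\item For each $x \in \{x_1, \ldots, x_k\}$ and each finite $m$ with $1 \leq m \leq r$, a choice node $s$, with $\Xs_s = \Xs_t + \{y_1, \ldots, y_m\}$. The connecting map is the inclusion.
\end{itemize}
The choice node $s$ has the following children.
\begin{itemize}
\item For $1 \leq i < i' \leq m$, a test which identifies $y_i$ with $y_{i'}$.
\item For $1 \leq i \leq m$, a main node $t_i$, with $\Xs_{t_i} = \Xs_s$ and the identity as connecting map. We set $V_{t_i} = V_t \cup \{x\}$ and $\nu_{t_i}(x) = y_i$. On the other variables $\nu_{t_i}$ agrees with $\nu_t$.
\end{itemize}
Thus Spoiler chooses $m$ elements. He may then test two of them for equality, or continue with any one of them as the value of $x$.

\medskip\noindent
\textbf{The \EF{} scheme.} For $\LL = \LL_k$, we restrict the pebbling scheme. A main node preceded by $j$ choice nodes has choice nodes as children only if $j < k$, and then only those for the variable $x_{j+1}$.

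\medskip\noindent
\textbf{The modal scheme.} For $\LL = \ML_k$, there is a single variable $x$, which at the root names the distinguished point. The tests at a main node are for the unary formulas $P(x)$. A main node $t$ preceded by fewer than $k$ choice nodes has a choice node $s$ for each binary symbol $R_{\alpha}$ and each finite $m$ with $1 \leq m \leq r$. Here $\Xs_s$ is $\Xs_t + \{y_1, \ldots, y_m\}$, with the pairs $(\nu_t(x), y_i)$ added to $R_{\alpha}$. The children of $s$ are as before.

\medskip
The next proof is the usual \EF{} argument, adapted to these schemes.

\begin{proposition}
\label{prop:logic}
Let $\Sigma = \Sigma(\LL,r)$. For all $\As$ and $\Bs$:
\begin{enumerate}
\item $\As \preceq_{\Sigma} \Bs \IFF \As \Rrightarrow^{\exists\LL} \Bs$.
\item $\As \sim_{\Sigma} \Bs \IFF \As \equiv^{\LL[r]} \Bs$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a main node $t$ preceded by $j$ choice nodes, let $\Phi_t$ be the class of $\LL[r]$-formulas with free variables in $V_t$. For $\LL_k$ and $\ML_k$, we also require quantifier rank or modal depth at most $k-j$. For $\LL_k$, we rename bound variables so that quantifiers at nesting depth $i$ bind $x_{j+i}$. In the modal case, read $\exists_{\geq m} x$ below as $\Diamond^m_{\alpha}$, with chosen elements ranging over the $R_{\alpha}$-successors of the current point.

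We first show, by induction on $\vphi \in \Phi_t$, that bisimilar positions $u$, $v$ at $t$ agree on $\vphi$. The tests deal with atomic formulas, and the connectives are immediate. Suppose that $u$ satisfies $\exists_{\geq m} x.\, \psi$. Extend $u$ to the corresponding choice node by distinct witnesses $a_1, \ldots, a_m$, and let $b_1, \ldots, b_m$ be a bisimilar response. The $b_i$ are distinct, since otherwise an equality test would be available in $\Bs$ but not in $\As$. Moving to $t_i$ and applying the induction hypothesis, each $b_i$ satisfies $\psi$. So $v$ satisfies $\exists_{\geq m} x.\, \psi$, and the other direction is symmetric.

The same induction, with $m = 1$ and without negation, shows that simulations preserve existential positive formulas. This proves both implications from left to right.

For the converse in (2), we define a relation on positions. At a main node $t$, relate positions which agree on $\Phi_t$. At a choice node, relate positions if their chosen tuples have the same equality pattern, and their successors at each $t_i$ are related. At a test, relate all positions. The roots are related by assumption. To see that this is a bisimulation, the only step to check is the move from a main node $t$ to a choice node.

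Let $u$ and $v$ be related at $t$. By symmetry, suppose that Spoiler chooses $a_1, \ldots, a_m$ in $\As$, for the variable $x$. The class $\Phi_{t_i}$ does not depend on $i$. By the \emph{type} of an element of $A$ or $B$, we mean the class of formulas of $\Phi_{t_i}$ which hold when it is assigned to $x$, the other variables being assigned by $u$ or $v$.

Let $\tau$ be the type of some $a_i$. For each element of $A$ or $B$ with a different type, choose a formula of $\tau$ which fails for it, and let $\psi_{\tau}$ be the conjunction of these formulas. Then $\psi_{\tau}$ holds for exactly the elements of type $\tau$. If $m_{\tau}$ distinct elements among the $a_i$ have type $\tau$, then $u$ satisfies the formula $\exists_{\geq m_{\tau}} x.\, \psi_{\tau}$ of $\Phi_t$, and hence so does $v$. Doing this for each $\tau$, we find $b_1, \ldots, b_m$ with the same types and the same equality pattern as the $a_i$.

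For the converse in (1), relate $u$ to $v$ at a main node if $v$ satisfies all the formulas of $\exists\LL$ in $\Phi_t$ which $u$ does. At a choice node, require that $a_i = a_{i'}$ implies $b_i = b_{i'}$, and that the successors at each $t_i$ are related. At a test, relate all positions.

Given a chosen element $a$, select for each $b \in B$ an existential positive formula of $\Phi_{t_i}$ true for $a$ and false for $b$, if there is one. Let $\psi$ be their conjunction. Then $u$ satisfies $\exists x.\, \psi$, so $v$ does too, and any witness is a suitable response to $a$. Answering equal elements by equal elements gives a simulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structures of $\Sigma(\LL,r)$ are finite. Apply Theorem~\ref{thm:pad} and Proposition~\ref{prop:logic} to the comonad of $\Sigma(\LL,r)^{\lambda}$.
\end{proof}

Schemes can be combined, and this gives a comonadic description of elementary equivalence.

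\begin{corollary}
For each infinite $\lambda$, there is a $\lambda$-supported comonad $\CM$ on $\CS$ such that structures of size at most $2^{\lambda}$ are elementarily equivalent iff they are isomorphic in $\Kl(\CM)$.
\end{corollary}
\begin{proof}
For each $k$ and each finite $\sigma' \subseteq \sigma$, take $\Sigma(\LL_k,1)$ with only the tests for equality and for symbols of $\sigma'$. Join these schemes at their roots. The back-and-forth equivalence of the result is the intersection of the separate equivalences. Over a finite vocabulary, every sentence of $\LL_k$ is equivalent to a first-order one, so this intersection is elementary equivalence. It separates one-element structures from larger ones, and Theorem~\ref{thm:pad} applies.
\end{proof}

\subsection{The scheme of a comonad}

We turn to the converse. The idea is that the Yoneda criterion for an isomorphism can be played as a game.

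\begin{theorem}
\label{thm:conv}
Let $\CM$ be any comonad on $\RR$, and $\Sc$ a set of structures. There is a game scheme $\Sigma$ of depth at most three such that, for all $\As, \Bs \in \Sc$,
\[ \As \to_{\CM} \Bs \IFF \As \preceq_{\Sigma} \Bs, \qquad\qquad \As \cong_{\CM} \Bs \IFF \As \sim_{\Sigma} \Bs . \]
\end{theorem}
\begin{proof}
The scheme has the following nodes besides its root.
\begin{itemize}
\item For each $\As \in \Sc$, a child $t_{\As}$ of the root, with structure $\CM\As$.
\item For each $\Ds \in \Sc$, a child $t_{\As,\Ds}$ of $t_{\As}$, with the coproduct $\CM\As + \CM\Ds$ as its structure. The connecting map is the first coprojection.
\item For each $g : \CM\Ds \to \As$, a child $t_{\As,\Ds,g}$ of $t_{\As,\Ds}$, with structure $\CM\As$. The connecting map is $[\id, g^*] : \CM\As + \CM\Ds \to \CM\As$.
\end{itemize}
A position in $\Bs$ at $t_{\As}$ is a coKleisli morphism $f$ from $\As$ to $\Bs$. Its successors at $t_{\As,\Ds}$ are the pairs $(f,h)$, with $h$ a coKleisli morphism from $\Ds$ to $\Bs$. Such a pair has a successor at $t_{\As,\Ds,g}$ iff $h = f \bullet g$. We call this condition the test $g$.

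A coKleisli morphism $e$ from $\Bs$ to $\Bs'$ acts on positions by $f \mapsto e \bullet f$ and $(f,h) \mapsto (e \bullet f, e \bullet h)$. By associativity, this is a natural transformation $N\Bs \to N\Bs'$, and it depends functorially on $e$. So coKleisli morphisms give simulations, and coKleisli isomorphisms give bisimulations.

Conversely, write $1_{\As}$ for the identity of $\As$ in $\Kl(\CM)$. It is a position in $\As$ at $t_{\As}$. If $\As \preceq_{\Sigma} \Bs$, the response to it is a coKleisli morphism from $\As$ to $\Bs$. If $\As \sim_{\Sigma} \Bs$, we can choose the response $f$ to be bisimilar to $1_{\As}$. We claim that, for each $\Ds \in \Sc$, the map
\[ f \bullet - \; : \; \Kl(\CM)(\Ds, \As) \longrightarrow \Kl(\CM)(\Ds, \Bs) \]
is a bijection.

Given $h$, the position $(f,h)$ is bisimilar to some $(1_{\As}, g)$. The latter passes the test $g$, so $h = f \bullet g$. Thus the map is surjective.

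Now suppose that $f \bullet g = f \bullet g'$. The position $(1_{\As}, g)$ is bisimilar to some $(f,h)$, and the test $g$ shows that $h = f \bullet g$. Then $(f,h)$ also passes the test $g'$. Hence so does $(1_{\As}, g)$, which means that $g = g'$. This proves the claim.

Taking $\Ds = \Bs$, we find $g$ with $f \bullet g = 1_{\Bs}$. Then $f \bullet (g \bullet f) = f \bullet 1_{\As}$, and taking $\Ds = \As$ gives $g \bullet f = 1_{\As}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:conv} gives $(1) \Rightarrow (3)$, and $(3) \Rightarrow (2)$ is trivial. For $(2) \Rightarrow (1)$, choose an infinite $\lambda$ which bounds the sizes of the structures in the scheme and in $\Sc$. If $\As \approx \Bs$, then $|A|^{\lambda}$ and $|B|^{\lambda}$ are both $1$ or both $2^{\lambda}$. Now apply Theorem~\ref{thm:pad}.
\end{proof}

\section{Coalgebras and combinatorial parameters}

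Isomorphic objects of $\Kl(\CM)$ have isomorphic cofree coalgebras. So they receive equally many homomorphisms from the carrier of any coalgebra. This observation underlies the counting theorems of \cite{DJR}. We use it here with infinite cardinals.

\subsection{Small coalgebras and optimality}

For a set $X$, let $\Ks_X$ be the \emph{full} structure on $X$, in which every relation holds of every tuple. Every function into $X$ is a homomorphism into $\Ks_X$. Hence $\Ks$ is right adjoint to the forgetful functor $U : \CS \to \Set$.

Given a comonad $\CM$ on $\CS$, composing adjunctions yields a comonad $G = U \CM \Ks$ on $\Set$. Its coKleisli category is the full subcategory of $\Kl(\CM)$ on the full structures. If $\CM$ is $\lambda$-supported or finitely supported, then so is $G$.

The inclusion of a non-empty subset $Z \subseteq X$ is split, so we may regard $GZ$ as a subset of $GX$. We shall use Trnkov\'a's observation \cite{Trn} that
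\begin{equation}
\label{eq:int}
GZ \cap GZ' = G(Z \cap Z') \qquad \text{whenever } Z \cap Z' \neq \varnothing .
\end{equation}
To see the non-trivial inclusion, let $\rho : X \to X$ fix $Z$ pointwise, and send all other points to one point of $Z \cap Z'$. Then $G\rho$ fixes $GZ$ pointwise, and maps $GZ'$ into $G(Z \cap Z')$.

\begin{lemma}
\label{lem:small}
Suppose that $\CM\Ks_1$ is non-empty. There is a cardinal $\eta \geq 1$ such that $\Ks_m \cong_{\CM} \Ks_n$ implies $m^{\eta} = n^{\eta}$, for all cardinals $m$ and $n$. If $\CM$ is $\lambda$-supported, we can take $\eta \leq \lambda$. If it is finitely supported, we can take $\eta$ finite.
\end{lemma}
\begin{proof}
If $Y$ carries a $G$-coalgebra, then functions $Y \to m$ correspond to coalgebra morphisms into the cofree coalgebra on $m$. So the size of any non-empty coalgebra will serve as $\eta$. The cofree coalgebra on $1$ is non-empty; call it $\alpha : X \to GX$. This proves the first statement.

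For the others, pick $x \in X$, and a non-empty $Z \subseteq X$ with $\alpha(x) \in GZ$. We can take $Z$ of size at most $\lambda$, or finite, respectively. Let
\[ Y \; := \; \{ y \in X \mid \alpha(y) \in GZ \} . \]
Then $x \in Y$, and $Y \subseteq Z$ by the counit law. It remains to show that $Y$ is a subcoalgebra.

For $y \in Y$, the element $G\alpha(\alpha(y)) = \delta(\alpha(y))$ of $GGX$ lies both in $G(\alpha[X])$ and in $G(GZ)$. Now $\alpha[X] \cap GZ = \alpha[Y]$ is non-empty. By (\ref{eq:int}), this element lies in $G(\alpha[Y]) = G\alpha[GY]$. Since $\alpha$ is split monic, $G\alpha$ is injective, and so $\alpha(y) \in GY$. Thus $\alpha$ restricts to a map $Y \to GY$. It satisfies the coalgebra laws, because $GGY \to GGX$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Every structure maps to $\Ks_1$. So if $\CM\Ks_1$ is empty, then every $\CM\As$ is empty, and all structures are isomorphic in $\Kl(\CM)$. Such a comonad captures none of the logics in question, and we may assume that Lemma~\ref{lem:small} applies.

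On full structures, Duplicator only has to preserve equality patterns. Hence any two infinite full structures are $\LL[r]$-equivalent. If $r$ is finite, so are $\Ks_m$ and $\Ks_n$ for all $m, n \geq k + r$.

For (1), the comonad exists when $\kappa \leq 2^{\lambda}$, by Theorem~\ref{thm:main}. If $\kappa > 2^{\lambda}$ and $1 \leq \eta \leq \lambda$, then $\aleph_0^{\eta} \leq 2^{\lambda} < \kappa^{\eta}$. So a $\lambda$-supported comonad separates $\Ks_{\aleph_0}$ from $\Ks_{\kappa}$. For (2), argue in the same way with any $\kappa > \aleph_0^{\eta}$. For (3), $\eta$ is finite, so the comonad separates any two finite full structures of different sizes.

The structures $\Ks_1$ and $\Ks_2$ are equivalent in $\LL_1$ and in $\LL^1$, but $1^{\eta} \neq 2^{\eta}$. So neither logic is captured on the finite structures.

Finally, suppose that a comonad $\CM$ on $\CSp$ captures $\ML_k$ on the finite structures. The pointed structures $\Ks_1$ and $\Ks_2$ are bisimilar, hence isomorphic in $\Kl(\CM)$. So each $\CM\As$ has exactly one pointed map to $\Ks_2$, and is therefore a single point. It follows that each hom-set of $\Kl(\CM)$ has at most one element.

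If $\As$ and $\Bs$ induce the same structure on their distinguished points, the counits now give coKleisli morphisms in both directions, and hence $\As \cong_{\CM} \Bs$. But the initial structure and a single edge leaving the distinguished point form such a pair, and $\ML_k$ distinguishes them.
\end{proof}

\subsection{Tree-depth and tree-width}

A comonad with a non-empty finite coalgebra separates all finite full structures. So the comonads which capture $\LL_k$ and $\LL^k$ have no such coalgebras, and the coalgebra numbers of \cite{AS18} cannot carry over unchanged. It is enough, however, to add isolated points.

A \emph{forest cover} of a graph is a forest order on its vertices in which adjacent vertices are comparable. The tree-depth $\td$ is the least height of a forest cover, counted in vertices. A \emph{$k$-pebble forest cover} has in addition a map $p$ from the vertices to $\{1, \ldots, k\}$, such that $p(a) \neq p(b)$ whenever $a < b \leq a'$ with $a$ adjacent to $a'$. A finite graph has one iff its tree-width $\tw$ is less than $k$ \cite[Section 4.2]{AS18}. For structures, these notions refer to the Gaifman graph.

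\begin{theorem}
\label{thm:coalg}
Let $\sigma$ and $\As$ be finite, and let $\CM$ be the comonad of $\Sigma(\LL,1)^{\lambda}$.
\begin{enumerate}
\item For $\LL = \LL_k$, the structure $\As + \lambda$ carries a $\CM$-coalgebra iff $\td(\As) \leq k$.
\item For $\LL = \LL^k$, the structure $\As + \lambda$ carries a $\CM$-coalgebra iff $\tw(\As) < k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\As$ has a $k$-pebble forest cover. In case (1), take a forest cover of height at most $k$, and let $p(a)$ be the number of elements $b \leq a$. For $a \in A$, let $a_1 < \cdots < a_j = a$ be its chain of predecessors. Let $u_a$ be the unpadded main position in $\As$ reached by assigning $a_i$ to $x_{p(a_i)}$, for $i = 1, \ldots, j$ in turn.

Let $P$ be the presheaf consisting of the positions $u_a$, their predecessors, and their successors at tests for relation symbols. Its colimit for the unpadded scheme has one element for each $a \in A$, and only tuples which hold in $\As$. Conversely, the entries of a tuple of $\As$ form a chain, and if $a$ is the greatest of them, then all are named by variables at $u_a$. So this colimit is $\As$.

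Now regard $P$ as a presheaf on the tree of the padded scheme, empty at $*$. Its colimit $LP$ has $\lambda$ further isolated points for each of the finitely many non-root elements of $P$. Thus $LP \cong \As + \lambda$. Every object $LP$ carries a coalgebra for $LN$, obtained by applying $L$ to the unit.

Conversely, a coalgebra gives an injective homomorphism $\As \to \CM\Bs$, where $\Bs = \As + \lambda$. So it suffices to bound the tree-depth or tree-width of the finite subgraphs of the Gaifman graph of $\CM\Bs$. The padding points are isolated, and can be ignored.

Since $r = 1$, each position $\pi$ at a choice node introduces one point $y_{\pi}$, and has a unique successor. The non-padding elements of $\CM\Bs$ are the classes of the points $y_{\pi}$ under the identifications made by equality tests. At a main position, call a point \emph{live} if it is named by a variable. At a test use the live points of its parent, and at a choice position those of its successor. No point is live at $*$.

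At most $k$ points are live at any position. The positions where $y_{\pi}$ is live form a connected subtree, with least element $\pi$. An equality test identifies points which are live at the same position. Hence, for each element $e$ of $\CM\Bs$, the positions where some representative of $e$ is live form a connected subtree $T_e$. Every tuple of $\CM\Bs$ comes from a test, at which its entries have live representatives. We therefore have a tree decomposition of width less than $k$, which proves (2).

For (1), the least element of $T_e$ is a choice position $\pi(e)$, and $y_{\pi(e)}$ represents $e$. So $e \mapsto \pi(e)$ is injective. If $e$ and $e'$ are adjacent, then $T_e$ meets $T_{e'}$, so $\pi(e)$ and $\pi(e')$ are comparable. A chain contains at most $k$ choice positions. Ordering the elements by $\pi$ thus gives a forest cover of height at most $k$.
\end{proof}

\section{Further Directions}

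\textbf{Modular counting.}
Theorem~\ref{thm:main} covers every counting threshold. It is natural to ask about quantifiers which count modulo some $q \geq 2$. If these are added to $\LL_k$ or $\LL^k$, then for all sufficiently large finite $m$ and $n$, the structures $\Ks_m$ and $\Ks_n$ are equivalent iff $m \equiv n \pmod q$. The following result shows that such a logic is not the back-and-forth equivalence of any scheme of finite structures, whatever its depth and branching. Indeed, it would force all these residue classes to merge.

\begin{proposition}
Let $\Sigma$ be a game scheme on $\CS$ in which every $\Xs_t$ is finite. If $n$ is finite, and $\Ks_n \sim_{\Sigma} \Ks_m$ for infinitely many finite $m$, then $\Ks_n \sim_{\Sigma} \Ks_{\omega}$.
\end{proposition}
\begin{proof}
Fix a non-principal ultrafilter on the set of these $m$, and regard each $m$ as a subset of $\omega$. Relate $u : X_t \to n$ to $v : X_t \to \omega$ if, for almost all $m$, the range of $v$ lies in $m$, and $u$ is bisimilar to $v$ as a position in $\Ks_m$. The roots are related.

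Given a $t'$-successor $v'$ of $v$, there is a bisimilar successor $u'_m$ of $u$ for almost all $m$. As $u$ has finitely many $t'$-successors, one of them serves for almost all $m$.

Given a $t'$-successor $u'$ of $u$, there is a bisimilar successor $v'_m$ of $v$ for almost all $m$. Applying a permutation of $m$ which fixes the range of $v$, we may assume that the values of $v'_m$ outside that range are less than $|X_t| + |X_{t'}|$. Again there are finitely many possibilities, and one serves for almost all $m$. So the relation is a bisimulation.
\end{proof}

The schemes of Theorem~\ref{thm:conv} may involve infinite structures, so this does not settle whether some comonad captures modular counting. We leave that question open.

\medskip\noindent
\textbf{Algebraic criteria.}
Theorem~\ref{thm:class} describes the coKleisli isomorphism relations by games. We do not have a description by closure properties. Preservation by products is necessary, since the cofree functor is a right adjoint. It is not sufficient, as the modal case of Theorem~\ref{thm:sharp} shows. A basic test question concerns comonads on $\Set$: if $\ell < m < n$ are finite, and $\ell$ and $n$ are isomorphic in the coKleisli category, must $m$ be isomorphic to them? A positive answer would rule out modular counting for every comonad.

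\subsection*{Concluding remarks}

When the comonad is allowed to vary, back-and-forth equivalence and coKleisli isomorphism describe the same relations, on any set of structures with at least two elements each. What separates the logics with counting from those without is the size of the coalgebras. A single non-empty finite coalgebra forces a comonad to count, while countable supports already give first-order equivalence on all structures up to the size of the continuum.

\end{document}
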